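\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathbf{1}}
\def\d{{\rm d}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of polynomial resistance growth]
{A short proof of the polynomial growth of resistances in one-dimensional critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

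\begin{abstract}
Ding, Fan and Huang proved that in critical long-range percolation on $\Z$ the effective resistance between $0$ and $[-n,n]^c$ has order $n^\delta$ for some $\delta\in(0,1)$. They proved the same for the resistance between $[-n,n]$ and $[-2n,2n]^c$, given that no edge joins these sets. We give a short proof of their theorem, including both strict bounds on $\delta$, from textbook facts alone. Their multi-scale covering of bad intervals is replaced by a first moment bound on conductances.

\medskip
\noindent\textbf{Keywords:} Long-range percolation, effective resistance, renormalization.

\noindent\textbf{MSC 2020:} 60K35, 82B27, 82B43
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In long-range percolation (LRP) on $\Z$, which goes back to \cite{S83}, two sites at distance $r$ are joined with probability about $\beta r^{-s}$. At the critical value $s=2$ every scale carries long edges with the same frequency, and the geometry of the graph is described by exponents that depend on $\beta$. This paper concerns the exponent of the effective resistance.

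Fix $\beta>0$. In the \emph{$\beta$-LRP model} the edges $\<x,y\>$, $x\ne y\in\Z$, are present independently, with probability $p_{x,y}=1$ if $|x-y|=1$ and
\begin{equation}\label{LRP}
p_{x,y}=1-\exp\left\{-\beta\int_x^{x+1}\!\!\int_y^{y+1}\frac{\d u\,\d v}{|u-v|^2}\right\}\qquad\text{if }|x-y|>1.
\end{equation}
The graph is almost surely locally finite. We write $A\sim B$ if some edge joins the sets $A$ and $B$. Every edge has conductance one, so the energy of a flow is the sum over the edges of its squared values. The effective resistance $R(A,B)$ is the infimum of the energies of unit flows from a finite subset of $A$ to a finite subset of $B$.

For sequences of random variables, $U_n\asymp_P V_n$ means that for each $\varepsilon>0$ there are $0<c<C<\infty$ such that, for every $n$, the event $cV_n\le U_n\le CV_n$ has probability greater than $1-\varepsilon$. We reprove the following result.

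\begin{theorem}[{Ding, Fan and Huang \cite[Theorem 1.1]{DFH25}}]\label{main}
For every $\beta>0$ there is $\delta=\delta(\beta)\in(0,1)$ such that
\[
\E\left[R(0,[-n,n]^c)\right]\asymp_P R(0,[-n,n]^c)\asymp_P n^\delta
\]
and, under the law conditioned on $[-n,n]\nsim[-2n,2n]^c$,
\[
\E\left[R([-n,n],[-2n,2n]^c)\,\middle|\,[-n,n]\nsim[-2n,2n]^c\right]\asymp_P R([-n,n],[-2n,2n]^c)\asymp_P n^\delta .
\]
\end{theorem}

The proof also recovers the lower tail bound of \cite[Corollary 1.2]{DFH25}, with an exponent that does not depend on $\beta$.

\begin{corollary}\label{tail}
There is $C=C(\beta)<\infty$ such that for all $n\in\N$ and $\varepsilon>0$,
\[
\PP\left[R(0,[-n,n]^c)\le\varepsilon n^\delta\right]\le C\varepsilon^{1/3}.
\]
The same bound holds for $R([-n,n],[-2n,2n]^c)$ under the conditioned law.
\end{corollary}

\begin{remark}
In \cite{DFH25} the inequalities $\delta>0$ and $\delta<1$ are imported from \cite{DFH24} and \cite{B23}. Both are proved here. We use without proof only basic facts on finite networks (the Dirichlet and Thomson principles, the maximum principle, Rayleigh monotonicity and the triangle inequality for resistance; see \cite{LP16}), Fekete's subadditive lemma, and Harris' inequality \cite{H60}, which says that decreasing events are positively correlated under a product measure.
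\end{remark}

\subsection{Related work}

For the graph distance at $s=2$, a sublinear power bound was obtained in \cite{CGS02}. The exact order $n^\theta$ was established by Ding and Sly \cite{DS13}, and by B\"aumler \cite{B23} for $s=2d$ in every dimension $d$. For the resistance, Berger \cite{B02} proved recurrence and Misumi \cite{M08} gave a constant lower bound between boxes. Ding, Fan and Huang then obtained a polynomial lower bound by a multi-scale analysis \cite{DFH24}, and built their proof of Theorem \ref{main} on it. We know of no other proof. The theorem has since been applied to spectral dimensions and moments of the resistance diameter \cite{FH25}, and to heat kernel fluctuations \cite{FHK26}.

Several ideas below come from earlier work, although we prove everything we use. Lemma \ref{degree} is a variant of \cite[Lemmas 2.2 and 2.3]{DFH25}, with the maximum principle in place of a matrix computation. The constructions of flows in Sections \ref{sect-proofcmp} and \ref{sect-Lambda} follow \cite[Section 2.2 and Lemma 5.2]{DFH25}. Surrounding a point by many annuli, as in Lemma \ref{boost}, is a device of \cite{DFH24,DFH25}. The bound on $\Lambda$ in Lemma \ref{apriori} and the use of a second largest value in Section \ref{sect-Lambda} are taken from the work on graph distances \cite{CGS02,DS13,B23}. Gluing flows for one inequality and potentials for the other is the method of Barlow and Bass \cite{BB90} for the Sierpi\'nski carpet; see also \cite{KZ92}. Normalizing a crossing by its median and comparing its quantiles is familiar from Liouville first passage percolation \cite{DDDF20}.

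\subsection{Outline of the proof}

An edge \emph{touches} $U\subset\Z$ if it has an endpoint in $U$. Let $\D_U(f)$ be the sum of $(f(x)-f(y))^2$ over the edges $\<x,y\>$ touching $U$, and call $\D(f)=\D_\Z(f)$ the energy of $f$. If $\Z$ is the disjoint union of $A$, $B$ and a finite set $U$, put
\[
\mathcal C(A,B)=\min\left\{\D_U(f):\ f=1\text{ on }A,\ f=0\text{ on }B\right\}.
\]
This is the effective conductance between $A$ and $B$ when the edges joining them directly are ignored. The \emph{crossing conductance} of an interval $I=[a,b)$ is $X(I)=\mathcal C((-\infty,a),[b,\infty))$. We call the minimizer the \emph{potential} of $I$. It is harmonic on $I$ and takes values between $0$ and $1$. Write $X_n=X([0,n))$, and note that $X_n\ge 1/(n+1)$. Let $R_I$ denote resistance in the subgraph induced by $I$. We study three sequences:
\[
\mu(n)=\text{the smallest median of }X_n,\qquad K(n)=\E[X_n],\qquad
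\Lambda(n)=1+\max_{x,y\in[0,n)}\E\left[R_{[0,n)}(x,y)\right].
\]

Contracting blocks of length $m$ gives a copy of the model. In Section \ref{sect-cmp} we lift the potential and the current of this copy to the original graph, at an expected cost of $K(m)$ and $\Lambda(m)$ respectively. In Section \ref{sect-tight} we deduce that $X_n\asymp_P\mu(n)$, that $\mu$ decays polynomially, and that
\[
\frac{c}{\Lambda(m)}\le\frac{\mu(mn)}{\mu(n)}\le CK(m).
\]
In Section \ref{sect-mean}, two linear recursions give $\Lambda(m)\le C/\mu(m)$ and $K(m)\le C\mu(m)$ when $m$ is a power of $3$. Along these scales $\mu$ is therefore multiplicative up to constants, and the theorem follows in Section \ref{sect-final}.

The main saving is in the lower bound on resistance. In \cite{DFH25} one bounds the energy of every flow from below, so blocks of unusually low resistance must be covered by better regions at larger scales. We exhibit a single test function instead. Its energy is bounded by a linear combination of block conductances, so the unusual blocks are absorbed in the expectation $K(m)$.

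\subsection{Notational conventions}

Intervals are subsets of $\Z$, and $\N=\{1,2,\dots\}$. The integers $1,3,9,\dots$ are called \emph{triadic}. The constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $\beta$ and on any parameter shown as a subscript. We write $\|\cdot\|_q$ for the $L^q(\PP)$ norm, and $z_+,z_-$ for the positive and negative parts of a real number $z$.

The \emph{length} of $\<x,y\>$ is $|x-y|$. By \eqref{LRP} we have $c|x-y|^{-2}\le p_{x,y}\le C|x-y|^{-2}$. Also, let $\ell\in\N$ and let $W$ be the number of edges of length greater than $\ell$ touching a given set of $k$ vertices. Since $\int_0^1\int_{\ell+1}^\infty(v-u)^{-2}\,\d v\,\d u\le1/\ell$,
\begin{equation}\label{long}
\E[W]\le 2\beta k/\ell\qquad\text{and}\qquad \PP[W=0]\ge e^{-2\beta k/\ell}.
\end{equation}

\section{Comparison of two scales}\label{sect-cmp}

Given $m\in\N$, we call the intervals $I_i=[im,(i+1)m)$ \emph{blocks}. Let $G$ be the graph on $\Z$ in which distinct $i,j$ are adjacent when $I_i\sim I_j$. The integral in \eqref{LRP} is additive and invariant under dilations, so $G$ is again a $\beta$-LRP model. For block indices, $\sim$ and $\deg$ refer to $G$. Let $X_n^G$ be the crossing conductance of $[0,n)$ in $G$, which has the law of $X_n$. This section proves the following comparison.

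\begin{proposition}\label{cmp}
For all $m,n\in\N$,
\[
\E\left[X_{mn}/X_n^G\right]\le CK(m)\qquad\text{and}\qquad \E\left[X_n^G/X_{mn}\right]\le C\Lambda(m).
\]
\end{proposition}

We first record rough bounds for the right-hand sides. Put $\gamma=\log_3(3-p_{0,2})\in(0,1)$.

\begin{lemma}\label{apriori}
For all $m\in\N$ we have $K(m)\le C$ and $\Lambda(m)\le m$. If $m$ is triadic, then $\Lambda(m)\le m^\gamma$.
\end{lemma}

\begin{proof}
The test function that is linear on $[-1,m]$ gives $K(m)\le Cm\sum_{d\ge1}d^{-2}\min\{1,d^2/m^2\}\le C$. The nearest-neighbour edges give $\Lambda(m)\le m$.

Let $x,y\in[0,3m)$, and condition on the edges between distinct blocks. Suppose that a shortest route from the block of $x$ to that of $y$ within $I_0,I_1,I_2$ visits $k$ blocks. By the triangle inequality, the conditional mean of $1+R_{[0,3m)}(x,y)$ is at most $1+k(\Lambda(m)-1)+(k-1)=k\Lambda(m)$. Here $k\le3$, and $k\le2$ if $I_0\sim I_2$. Hence $\Lambda(3m)\le3^\gamma\Lambda(m)$, while $\Lambda(1)=1$.
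\end{proof}

\subsection{Energy weighted by degrees}

The cost of a block will depend on its degree in $G$. The next lemma shows that this loses only a constant factor.

\begin{lemma}\label{degree}
Let $h$ be the potential of $[0,n)$, and let $J_v=\sum_{u\sim v}|h(u)-h(v)|$. Then
\[
\E\Big[X_n^{-1}\sum_{v\in[0,n)}\deg(v)^3J_v^2\Big]\le C.
\]
\end{lemma}

\begin{proof}
For $v\in[0,n)$ and $u\in\Z$ put $F^\pm_{uv}=\I_{\{u\sim v\}}(h(u)-h(v))_\pm^2/X_n$, so that $\sum_{u,v}F_{uv}^\pm\le1$. Let $d_v^\pm$ count the neighbours $w$ of $v$ with $\pm(h(w)-h(v))\ge0$. Since $h$ is harmonic at $v$, we have $J_v=2\sum_{u\sim v}(h(u)-h(v))_\pm$ for either sign. Choose a sign with $d_v^\pm\ge\deg(v)/2$ and apply the Cauchy--Schwarz inequality to get
\[
X_n^{-1}\deg(v)^3J_v^2\le32\sum_u\left((d_v^+)^4F_{uv}^++(d_v^-)^4F_{uv}^-\right).
\]
It is enough to show that $\E[(d_v^+)^4F]\le C\E[F]$ for each $F=F_{uv}^+$, since the same argument for $1-h$ handles the other sign.

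Let $S$ be the set of present edges $\<w,v\>$ with $|w-v|>1$, $w\ne u$ and $h(w)\ge h(v)$. We claim that deleting $S$ does not decrease $F$. Let $h'$ be the potential after the deletion and put $g=h'-h$. In the new graph, contract $[0,n)^c$, where $g=0$, to a single vertex $\partial$. This gives a finite connected network. Its Laplacian $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$ satisfies
\[
\Delta g(x)=\sum_{y:\,\<x,y\>\in S}(h(y)-h(x))\qquad\text{for }x\in[0,n),
\]
which is nonpositive if $x\ne v$. The values of $\Delta g$ sum to zero, so also
\[
\Delta g(\partial)=-\sum_{w\notin[0,n):\,\<w,v\>\in S}(h(w)-h(v))\le0 .
\]
Thus $g$ is superharmonic off $v$ and attains its minimum at $v$. In particular $h'(u)-h'(v)\ge h(u)-h(v)$. The deletion does not increase $X_n$, so the claim follows.

Write $\omega$ for the set of present edges. For a fixed finite set $S_0$ of possible edges at $v$ of length greater than one, the claim gives
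\[
\E[F;\,S=S_0]\le\E[F(\omega\setminus S_0);\,S_0\subset\omega]
=\E[F;\,S_0\cap\omega=\emptyset]\prod_{e\in S_0}\frac{p_e}{1-p_e}.
\]
Let $\lambda=\sum_{|w|>1}p_{0,w}/(1-p_{0,w})<\infty$. Since $d_v^+\le\#S+3$, summing over $S_0$ yields
\[
\E[(d_v^+)^4F]\le\E[F]\sum_{k\ge0}(k+3)^4\lambda^k/k!\le C\E[F].\qedhere
\]
\end{proof}

\subsection{Gluing potentials}

For $i\in\Z$ and real numbers $\tau=(\tau_j)_{j\sim i}$, define
\[
Q_i(\tau)=\min\left\{\D_{I_i}(f):\ f=\tau_j\text{ on }I_j\text{ for all }j\sim i\right\},\qquad
Y_i=2\max_{0\le\tau\le1}Q_i(\tau).
\]
The variable $Y_i$ depends only on the edges touching $I_i$. As $Q_i^{1/2}$ is a seminorm that vanishes on constants, we have $2Q_i(\tau)\le Y_i(\max\tau-\min\tau)^2$.

\begin{lemma}\label{glue}
Let $\Z$ be the disjoint union of $A$, $B$ and a finite set $U$. To each edge $\<i,j\>$ of $G$ touching $U$ assign a number $\tau_{ij}=\tau_{ji}$, equal to $1$ if the edge touches $A$ and to $0$ if it touches $B$. Then
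\[
\mathcal C\Big(\bigcup_{j\in A}I_j,\bigcup_{j\in B}I_j\Big)\le\sum_{i\in U}Y_i\Big(\max_{j\sim i}\tau_{ij}-\min_{j\sim i}\tau_{ij}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $f$ be $1$ on the blocks indexed by $A$ and $0$ on those indexed by $B$. For $i\in U$, let $f$ agree on $I_i$ with the minimizer for $Q_i((\tau_{ij})_{j\sim i})$. An edge $\<x,y\>$ between distinct blocks $I_i$ and $I_j$, with $i,j\in U$, contributes at most $2(f(x)-\tau_{ij})^2+2(f(y)-\tau_{ij})^2$. Hence the edges touching $\bigcup_{i\in U}I_i$ contribute at most $2\sum_{i\in U}Q_i((\tau_{ij})_{j\sim i})$ in total.
\end{proof}

\begin{lemma}\label{block}
For every $i\in\Z$ we have $\E[Y_i\mid G]\le C\deg(i)^3K(m)$.
\end{lemma}

\begin{proof}
We may take $i=0$. For $a,b:I_0\to\{0,1,2,\dots\}$ put
\[
\kappa(a,b)=\min_{f:I_0\to\mathbb R}\Big\{\sum_{\<x,y\>\text{ in }I_0}(f(x)-f(y))^2+\sum_{x\in I_0}\left(a(x)(1-f(x))^2+b(x)f(x)^2\right)\Big\}.
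\]
This is symmetric and increasing in $a$ and $b$. It is also subadditive in each of them. Indeed, if $f,f'$ are minimizers for $\kappa(a,b),\kappa(a,b')$ with values between $0$ and $1$, then $\min\{f,f'\}$ shows that $\kappa(a,b+b')\le\kappa(a,b)+\kappa(a,b')$.

For $j\ne0$ let $a_j(x)$ be the number of edges from $x\in I_0$ to $I_j$. Put $a^{\rm L}=\sum_{j<0}a_j$ and $a^{\rm R}=\sum_{j>0}a_j$, so that $X_m=\kappa(a^{\rm L},a^{\rm R})$. The value of $Q_0$ at the $j$-th coordinate vector is $\kappa(a_j,\sum_{k\ne j}a_k)$. The triangle inequality for $Q_0^{1/2}$, Cauchy--Schwarz and subadditivity therefore give
\begin{equation}\label{pairs}
Y_0\le2\deg(0)\sum_{j,k\sim0,\ j\ne k}\kappa(a_j,a_k).
\end{equation}

We claim that every deterministic, increasing and subadditive $\Phi\ge0$ satisfies
\begin{equation}\label{replace}
\E[\Phi(a_j)\mid a_j\ne0]\le
\begin{cases}
C\E[\Phi(a^{\rm L})]&\text{if }j\ne1,\\
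C\E[\Phi(a^{\rm R})]&\text{if }j\ne-1.
\end{cases}
\end{equation}
By reflection it suffices to prove the first bound. It is clear for $j=-1$, since $0\ne a_{-1}\le a^{\rm L}$ always. For $|j|\ge2$ we have $\E[a_j(x)]\le C/(j^2m)$ and $\PP[a_j\ne0]=p_{0,j}\ge c/j^2$. Subadditivity then gives
\[
\E[\Phi(a_j)\mid a_j\ne0]\le\frac Cm\sum_{x\in I_0}\Phi(\I_{\{x\}}).
\]
On the other hand $\PP[a_{-2}=\I_{\{x\}}]\ge(1-p_{0,2})\sum_{y\in I_{-2}}p_{x,y}\ge c/m$, so that
\[
\E[\Phi(a^{\rm L})]\ge\E[\Phi(a_{-2})]\ge\frac cm\sum_{x\in I_0}\Phi(\I_{\{x\}}).
\]
This proves \eqref{replace}.

Consider a term of \eqref{pairs}. Exchanging $j$ and $k$ if necessary, assume that $j\ne1$ and $k\ne-1$. Given $G$, the edges inside $I_0$ and the vectors $a_j,a_k$ are independent, and the only effect of the conditioning is that $a_j,a_k\ne0$. Without conditioning, the edges inside $I_0$ and the vectors $a^{\rm L},a^{\rm R}$ are independent as well. Applying \eqref{replace} to each argument of $\kappa$ in turn, we get $\E[\kappa(a_j,a_k)\mid G]\le C\E[\kappa(a^{\rm L},a^{\rm R})]=CK(m)$.
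\end{proof}

\subsection{Proof of Proposition \ref{cmp}}\label{sect-proofcmp}

Let $h$ and $J_i$ be as in Lemma \ref{degree}, but for the graph $G$. Apply Lemma \ref{glue} with $A=(-\infty,0)$, $B=[n,\infty)$ and $\tau_{ij}=(h(i)+h(j))/2$ for $i,j\in[0,n)$. Every edge at $i\in[0,n)$ has $|\tau_{ij}-h(i)|\le|h(j)-h(i)|$, so $X_{mn}\le\sum_{i\in[0,n)}Y_iJ_i^2$. By Lemma \ref{block},
\[
\E[X_{mn}\mid G]\le CK(m)\sum_{i\in[0,n)}\deg(i)^3J_i^2 .
\]
Dividing by $X_n^G$ and using Lemma \ref{degree} gives the first inequality.

For the second, put $\theta_{ij}=(h(i)-h(j))/X_n^G$ on the edges of $G$ touching $[0,n)$. This is a unit flow across $[0,n)$ with energy $1/X_n^G$. For each of these edges choose an edge $\<x_{ij},x_{ji}\>$ with $x_{ij}\in I_i$ and $x_{ji}\in I_j$, without looking at the edges inside blocks, and send $\theta_{ij}$ along it. Inside $I_i$, $i\in[0,n)$, use the flow $\sum_{j\sim i}\theta_{ij}\psi_{ij}$, where $\psi_{ij}$ is the unit current in $I_i$ from $im$ to $x_{ij}$ (zero if these points coincide). Since $\sum_j\theta_{ij}=0$, we obtain a unit flow from $(-\infty,0)$ to $[mn,\infty)$ on the edges touching $[0,mn)$. By Cauchy--Schwarz, its energy inside $I_i$ is at most
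\[
\Big(\sum_{j\sim i}|\theta_{ij}|\Big)\sum_{j\sim i}|\theta_{ij}|\,R_{I_i}(im,x_{ij}).
\]
We apply Thomson's principle and average over the edges inside blocks to get
\[
\E[1/X_{mn}\mid G]\le\frac1{X_n^G}+\frac{\Lambda(m)}{(X_n^G)^2}\sum_{i\in[0,n)}J_i^2 .
\]
Multiplying by $X_n^G$ and using Lemma \ref{degree} completes the proof.\qed

\section{Tightness around the median}\label{sect-tight}

We now show that $\mu(n)$ is the typical size of $X_n$, and transfer Proposition \ref{cmp} to the medians.

\begin{proposition}\label{tight}
The following statements hold.
\begin{itemize}
\item[(1)] $X_n\asymp_P\mu(n)$.
\item[(2)] $c/\Lambda(m)\le\mu(mn)/\mu(n)\le CK(m)$ for all $m,n\in\N$.
\item[(3)] There is a triadic $N=N(\beta)$ such that $\mu(Nm)\le\mu(m)/10$ for all $m\in\N$.
\end{itemize}
\end{proposition}

\subsection{From positive probability to high probability}

All three statements will follow from one lemma. It rests on the series law in the following form. Suppose that $r$ functions have energy at most $s$ each, and that at most one of them varies along any given edge. Then their average has energy at most $s/r$.

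\begin{lemma}\label{boost}
For every $\varepsilon\in(0,1)$ there is a triadic $N=N(\beta,\varepsilon)$ such that for all $m\in\N$ and $t>0$,
\[
\PP[X_m\le t]\ge\varepsilon\quad\Longrightarrow\quad\PP[X_{Nm}\le\varepsilon t]\ge1-\varepsilon .
\]
\end{lemma}

\begin{proof}
Assume that $\PP[X_m\le t]\ge\varepsilon$. Apply the first bound of Proposition \ref{cmp} with blocks of length $\ell/m$, together with $K\le C$ and Markov's inequality. With $s=Ct/\varepsilon$, this gives
\begin{equation}\label{allscales}
\PP[X_\ell\le s]\ge\varepsilon/2\qquad\text{for all }\ell\in m\N.
\end{equation}
Note that $s/t$ depends only on $\beta$ and $\varepsilon$.

\medskip
\noindent\emph{Step 1: isolating a point.} We show that for each $\eta>0$ there is an integer $L=L(\beta,\varepsilon,\eta)$ such that, with probability at least $1-\eta$, some function $g$ satisfies
\begin{equation}\label{cutoff}
g(0)=1,\qquad g=0\text{ off }[-Lm,Lm],\qquad \D(g)\le\eta s .
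\end{equation}

Let $V_\ell=[-\ell,\ell)$. Call $\ell\in m\N$ \emph{good} if some function equal to $1$ on $V_\ell$ and to $0$ off $V_{2\ell}$ has energy at most $2s$. This event is decreasing and depends only on the edges touching $V_{2\ell}$. It occurs if $X([\ell,2\ell))\le s$, $X([-2\ell,-\ell))\le s$, and no edge longer than $\ell$ touches $V_{2\ell}$. Indeed, no edge touching $V_{2\ell}$ then jumps over either interval, and we can use $\min\{h_1,1-h_2\}$, where $h_1,h_2$ are their respective potentials. By \eqref{long}, \eqref{allscales} and Harris' inequality, $\ell$ is good with probability at least $\pi=(\varepsilon/2)^2e^{-8\beta}$.

Put $\ell_j=b^jm$ for an integer $b\ge3$. For $j\ge1$, let $E_j$ be the event that $\ell_j$ is good once all edges touching $V_{2\ell_{j-1}}$ are deleted. These events depend on disjoint sets of edges, and each has probability at least $\pi$. Let $r=\lceil2/\eta\rceil$. Choose $k$, depending only on $\pi$ and $\eta$, so that at least $r$ of $E_1,\dots,E_k$ occur with probability at least $1-\eta/2$. By \eqref{long},
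\[
\PP\left[V_{2\ell_{j-1}}\sim V_{\ell_j}^c\text{ for some }1\le j\le k\right]\le8\beta k/(b-2),
\]
and we choose $b$ so that this is at most $\eta/2$. If there is no such edge, a function witnessing $E_j$ varies only along edges that touch $V_{2\ell_j}$ but not $V_{2\ell_{j-1}}$. The average of $r$ witnesses then has energy at most $2s/r$ in the full graph. This gives \eqref{cutoff} with $L=2b^k$.

\medskip
\noindent\emph{Step 2: crossing an interval.} Let $n=M\ell$, where $M$ and $\ell/m$ are triadic numbers to be chosen in this order. Call an edge \emph{short} if its length is at most $\ell$, and let $\D'$ be the energy on the short edges. Let $\mathcal L$ be the set of the remaining edges that touch $[0,n)$. Write each $e\in\mathcal L$ as $\<x_e,y_e\>$, with $x_e$ its leftmost endpoint in $[0,n)$. We arrange that each of the following four events fails with probability at most $\varepsilon/4$.

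\smallskip
(a) \emph{Some function $0\le\phi\le1$ equals $1$ on $(-\infty,0)$, equals $0$ on $[n,\infty)$, and has $\D'(\phi)\le\varepsilon t/4$.}
There are at least $M/2$ intervals $[2i\ell,(2i+1)\ell)$ in $[0,n)$. No short edge jumps over one of them or touches two of them. Their crossing conductances in the graph of short edges are thus independent, and each is at most $s$ with probability at least $\varepsilon/2$. Choose $M=M(\beta,\varepsilon)$ so that, with probability at least $1-\varepsilon/4$, this happens for at least $\lceil4s/(\varepsilon t)\rceil$ of the intervals. Let $\phi$ be the average of their potentials in that graph.

\smallskip
(b) \emph{$\#\mathcal L\le H$, where $H=8\beta M/\varepsilon$.} Here we use \eqref{long} and Markov's inequality.

\smallskip
(c) \emph{If {\rm(b)} holds, then for each $e\in\mathcal L$ some function $g_e$ equals $1$ at $x_e$, vanishes outside $U_e=[x_e-Lm,x_e+Lm]$, and has $\D'(g_e)\le\varepsilon t/(4H^2)$.}
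The short edges are independent of $\mathcal L$, and $\D'\le\D$. So we may condition on $\mathcal L$, apply Step 1 at each $x_e$ with $\eta=\min\{\varepsilon/(4H),\,\varepsilon t/(4H^2s)\}$, and take a union bound. This fixes $L=L(\beta,\varepsilon)$.

\smallskip
(d) \emph{Each $U_e$ lies in $[0,n)$, does not contain $y_e$, and is touched by no other edge of $\mathcal L$.}
The second condition holds once $\ell\ge Lm$. By \eqref{long} and the independence of distinct edges, the other two fail with probability at most
\[
2Lm\cdot\frac{2\beta}\ell+n(2Lm+1)\Big(\frac{2\beta}\ell\Big)^2\le\frac{CMLm}{\ell}.
\]
This is at most $\varepsilon/4$ for a choice of $\ell/m$ depending only on $\beta$ and $\varepsilon$.

\smallskip
When all four events occur, set
\[
f=\phi+\sum_{e\in\mathcal L}(\phi(y_e)-\phi(x_e))\,g_e .
\]
By (d), we have $f=\phi$ off $[0,n)$, and $f(x_e)=\phi(y_e)=f(y_e)$ for all $e\in\mathcal L$. Hence
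\[
\sqrt{X_n}\le\sqrt{\D'(f)}\le\frac{\sqrt{\varepsilon t}}2+H\cdot\frac{\sqrt{\varepsilon t}}{2H}=\sqrt{\varepsilon t},
\]
which proves the lemma with $N=M\ell/m$.
\end{proof}

\subsection{Proof of Proposition \ref{tight}}

(1) Let $\varepsilon<1/6$, and take $N$ from Lemma \ref{boost}. Let $t>0$ be the least number with $\PP[X_n\le t]\ge\varepsilon$. Then $\PP[X_n<t]\le\varepsilon$ and $\PP[X_{Nn}>\varepsilon t]\le\varepsilon$. Proposition \ref{cmp} with blocks of length $N$, together with $\Lambda(N)\le N$, gives $\PP[X_n^G>CNX_{Nn}/\varepsilon]\le\varepsilon$. Since $X_n^G$ has the law of $X_n$,
\[
\PP[t\le X_n\le CNt]\ge1-3\varepsilon>1/2 .
\]
It follows that $t\le\mu(n)\le CNt$. So $X_n/\mu(n)$ lies between $1/(CN)$ and $CN$ with probability at least $1-3\varepsilon$.

(2) By (1), Proposition \ref{cmp} and Markov's inequality, there is $C$ such that each of the events
\[
\frac1C\le\frac{X_{mn}}{\mu(mn)}\le C,\qquad\frac1C\le\frac{X_n^G}{\mu(n)}\le C,\qquad
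\frac1{C\Lambda(m)}\le\frac{X_{mn}}{X_n^G}\le CK(m)
\]
has probability at least $3/4$. They therefore have a common outcome, which gives (2).

(3) Apply Lemma \ref{boost} with $\varepsilon=1/10$ and $t=\mu(m)$.\qed

\section{Expected resistances and conductances}\label{sect-mean}

To make $\mu$ multiplicative up to constants, it remains to compare the two outer terms of Proposition \ref{tight}(2) with $\mu(m)$.

\begin{proposition}\label{mean}
For all triadic $m$ we have $\Lambda(m)\le C/\mu(m)$ and $K(m)\le C\mu(m)$.
\end{proposition}

The two bounds are proved in the same way. Tightness controls the variable outside an event of small probability. On that event we use that the minimum of two independent nonnegative variables has twice as many moments as they do, since its square is at most their product. The result is a recursion $u(Nm)\le u(m)/2+C$ for a fixed triadic $N\ge3$, and any real sequence $u$ satisfying it is bounded above on the triadic numbers.

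\subsection{Resistances between points}\label{sect-Lambda}

Put $D(I)=1+\max_{x,y\in I}R_I(x,y)$ and $D_m=D([0,m))\le m$. Take $N$ from Proposition \ref{tight}(3), and fix $q\ge1$ with $N^{1/q}\le2$. Since $\Lambda(m)\le\|D_m\|_q$, it suffices to bound $u(m)=\mu(m)\|D_m\|_q$.

Consider the blocks $I_0,\dots,I_{N-1}$ of length $m$. Let $D^{(1)}$ and $D^{(2)}$ be the largest and second largest of the i.i.d.\ variables $D(I_0),\dots,D(I_{N-1})$. We have $(D^{(1)})^q\le\sum_iD(I_i)^q$ and $(D^{(2)})^{2q}\le\sum_{i\ne j}D(I_i)^qD(I_j)^q$. Therefore
\begin{equation}\label{order}
\|D^{(1)}\|_q\le2\|D_m\|_q\qquad\text{and}\qquad\|D^{(2)}\|_{2q}\le2\|D_m\|_q .
\end{equation}
For $0\le i<j<N$ let $T_{ij}=R_{[im,(j+1)m)}(I_i,I_j)$, and let $T=\max T_{ij}$. We claim that
\begin{equation}\label{twobounds}
D_{Nm}\le D^{(1)}+ND^{(2)}\qquad\text{and}\qquad D_{Nm}\le2D^{(1)}+T .
\end{equation}
The first bound holds because $D_{Nm}\le\sum_iD(I_i)$ by the triangle inequality. For the second, pairs of points in one block are covered by $D^{(1)}$, so let $x\in I_i$ and $y\in I_j$ with $i<j$. The unit current defining $T_{ij}$ uses no edge inside $I_i$ or $I_j$, and leaves $I_i$ according to a probability measure $\nu$. Add to it the $\nu$-average over $z$ of the unit currents in $I_i$ from $x$ to $z$. By convexity this average has energy at most $D(I_i)-1$. Doing the same in $I_j$ gives a unit flow from $x$ to $y$ of energy at most $T_{ij}+2D^{(1)}-2$, as required.

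Next we show that $\mu(m)T$ is tight as $m$ varies. Let $I=[im,(j+1)m)$ and $k=j-i+1$. The event that no edge longer than $m$ joins $I$ to $I^c$ is independent of $T_{ij}$, and has probability at least $e^{-2\beta N}$ by \eqref{long}. On this event, edges entering $I$ from the left land in $I_i$ and those from the right land in $I_j$, so $X(I)\le1/T_{ij}$. Thus
\[
\PP[T_{ij}>t]\le e^{2\beta N}\,\PP[X_{km}<1/t].
\]
Proposition \ref{tight}(2) gives $\mu(km)\ge c\mu(m)/N$, and tightness now follows from Proposition \ref{tight}(1). We may therefore choose $t=C/\mu(m)$ with $\PP[T>t]\le(2N)^{-2q}$ for all $m$.

By \eqref{twobounds}, $D_{Nm}\le2D^{(1)}+t+ND^{(2)}\I_{\{T>t\}}$. H\"older's inequality and \eqref{order} give
\[
\|D_{Nm}\|_q\le4\|D_m\|_q+t+N\|D^{(2)}\|_{2q}\,\PP[T>t]^{1/(2q)}\le5\|D_m\|_q+C/\mu(m).
\]
Multiplying by $\mu(Nm)\le\mu(m)/10$ yields $u(Nm)\le u(m)/2+C$. This proves the first bound of Proposition \ref{mean}.\qed

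\subsection{Conductances across intervals}

Let $M\ge3$ be triadic, and form $G$ with blocks of length $m$. Let $S_-$ and $S_+$ be the sets of $i\in[0,M)$ that are adjacent in $G$ to $(-\infty,0)$ and to $[M,\infty)$ respectively. Put $Z_\pm=\sum_{i\in S_\pm}Y_i$. Apply Lemma \ref{glue} twice, with $\tau_{ij}=0$ and then with $\tau_{ij}=1$ for all $i,j\in[0,M)$. This gives
\begin{equation}\label{twocuts}
X_{Mm}\le\min\{Z_-,Z_+\}.
\end{equation}

We have $\PP[i\in S_-]\le C/(i+1)$ and $\PP[j\in S_+]\le C/(M-j)$. Let $\xi$ be the largest of $\#S_-$, $\#S_+$ and the degrees $\deg(i)$, $i\in[0,M)$. Each of these $M+2$ variables is a sum of independent Bernoulli variables and has mean at most $C\log M$. Hence $\E[e^\xi]\le M^C$. Together with Lemma \ref{block}, this gives
\begin{equation}\label{xi}
\|\xi^4\|_q\le C_q(\log M)^4\quad\text{for all }q\ge1,\qquad\text{and}\qquad\E[Z_\pm\mid G]\le C\xi^4K(m).
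\end{equation}

Let $\Omega$ be the event that some $i\in S_-$ and $j\in S_+$ are equal or adjacent in $G$. By the independence of edges,
\[
\PP[\Omega]\le\sum_{i,j\in[0,M)}\frac C{(i+1)(|i-j|+1)(M-j)}\le\frac{C(\log M)^2}M .
\]
For the last step, note that one of the three factors in the denominator is at least $M/3$, and the other two determine $(i,j)$ up to two choices. Now use \eqref{twocuts}, \eqref{xi} and H\"older's inequality with $q=4/(1-\gamma)$, so that $1-1/q>(1+\gamma)/2$. We get
\begin{equation}\label{onOmega}
\E[X_{Mm};\,\Omega]\le CK(m)\|\xi^4\|_q\,\PP[\Omega]^{1-1/q}\le CM^{-(1+\gamma)/2}K(m).
\end{equation}

Given $G$, the edge sets belonging to the various blocks and pairs of blocks are independent. On $\Omega^c$ no edge touches both a block indexed by $S_-$ and a block indexed by $S_+$, so $Z_-$ and $Z_+$ are conditionally independent. Therefore
\[
\E[X_{Mm}^2;\,\Omega^c]\le\E[Z_-Z_+;\,\Omega^c]\le C\E[\xi^8]K(m)^2 .
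\]
By Cauchy--Schwarz, $\E[X_{Mm};\,\Omega^c]\le t+C_MK(m)\PP[X_{Mm}>t]^{1/2}$ for every $t>0$. By Proposition \ref{tight}(1), we can take $t=C_M'\mu(Mm)$ so that the last term is at most $K(m)/M$. Adding \eqref{onOmega}, we obtain
\[
K(Mm)\le CM^{-(1+\gamma)/2}K(m)+C_M'\mu(Mm).
\]
Finally, $\mu(Mm)\ge cM^{-\gamma}\mu(m)$ by Proposition \ref{tight}(2) and Lemma \ref{apriori}. So $u(m)=K(m)/\mu(m)$ satisfies
\[
u(Mm)\le CM^{-(1-\gamma)/2}u(m)+C_M',
\]
where $C$ does not depend on $M$. Fixing $M$ so large that the coefficient is at most $1/2$ proves the second bound of Proposition \ref{mean}.\qed

\section{The proof of Theorem \ref{main} and Corollary \ref{tail}}\label{sect-final}

\noindent\emph{The exponent.} By Propositions \ref{tight}(2) and \ref{mean},
\[
c\mu(m)\mu(n)\le\mu(mn)\le C\mu(m)\mu(n)\qquad\text{for all triadic }m,n.
\]
So $\log(C\mu(3^k))$ is subadditive in $k$, and $\log(c\mu(3^k))$ is superadditive. Fekete's lemma, applied to both, gives $\delta\in\mathbb R$ with $cm^{-\delta}\le\mu(m)\le Cm^{-\delta}$ for triadic $m$. Proposition \ref{tight}(3) shows that $\delta>0$. Proposition \ref{tight}(2) with $n=1$ and Lemma \ref{apriori} show that $\delta\le\gamma<1$. By Proposition \ref{mean},
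\begin{equation}\label{power}
\Lambda(m)\le Cm^\delta\qquad\text{and}\qquad K(m)\le Cm^{-\delta}\qquad\text{for all triadic }m.
\end{equation}

We treat the two resistances together. Fix $n\in\N$. In the first case let $(A,B)=(\{0\},[-n,n]^c)$ and $\QQ=\PP$. In the second let $(A,B)=([-n,n],[-2n,2n]^c)$ and $\QQ=\PP[\,\cdot\mid A\nsim B]$. In both cases $A$ and $B$ are at distance $n+1$, and $\QQ\le e^{6\beta}\PP$ by \eqref{long}. Write $R=R(A,B)$. As $B^c$ is finite, Dirichlet's principle says that $1/R$ is the least energy of a function equal to $1$ on $A$ and to $0$ on $B$.

\medskip
\noindent\emph{The upper bound.} Take a triadic $m$ with $2n+1<m\le9n$. Then $R\le R_{[0,m)}(0,2n+1)$, so \eqref{power} gives
\begin{equation}\label{upper}
\E_\QQ[R]\le Cn^\delta .
\end{equation}

\medskip
\noindent\emph{The lower bound.} We claim that
\begin{equation}\label{lower}
\QQ[R\le\sigma^3n^\delta]\le C\sigma\qquad\text{for all }\sigma>0.
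\end{equation}
We may assume that $\sigma\le1/4$. Suppose first that $\sigma n<1$. The test function $\I_A$ gives $\E[1/R]\le Cn$, and Markov's inequality bounds the probability in \eqref{lower} by $C\sigma^3n^2\le C\sigma$.

Now suppose that $\sigma n\ge1$, and take blocks of triadic length $m$ with $\sigma n/3<m\le\sigma n$. Let $A'$ and $B'$ be the unions of the blocks meeting $A$ and $B$ respectively. Their distance exceeds $n/2+1$, and together they have at most $4m$ vertices outside $A\cup B$. Also $\QQ[A\sim B]\le2\beta/n$ in both cases. Hence \eqref{long} gives
\[
\QQ[A'\sim B']\le\QQ[A\sim B]+Cm/n\le C\sigma .
\]
If $A'\nsim B'$, then $1/R\le\mathcal C(A',B')$. By Lemma \ref{glue}, $\mathcal C(A',B')$ is at most the sum of $Y_i$ over the remaining blocks, of which there are at most $Cn/m$. So Lemma \ref{block} and \eqref{power} yield
\[
\E[\mathcal C(A',B')]\le C(n/m)m^{-\delta}\le C\sigma^{-2}n^{-\delta}.
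\]
By Markov's inequality, $\QQ[\mathcal C(A',B')\ge\sigma^{-3}n^{-\delta}]\le C\sigma$. This proves \eqref{lower}.

\medskip
Taking $\sigma=\varepsilon^{1/3}$ in \eqref{lower} gives Corollary \ref{tail}. By \eqref{upper}, Markov's inequality and \eqref{lower}, we have $R\asymp_Pn^\delta$ under $\QQ$. Finally, \eqref{lower} with a small fixed $\sigma$ gives $\E_\QQ[R]\ge cn^\delta$, which together with \eqref{upper} shows that $\E_\QQ[R]\asymp_PR$. Theorem \ref{main} follows.\qed

\end{document}
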